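\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=1in,vmargin=0.92in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Classifying the betting games that capture\\ Martin-L\"of randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
A Kolmogorov--Loveland strategy bets on single bits of a sequence, in an
order that it chooses as it plays. Liu and Meng recently proved that
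computable strategies of this kind do not characterize Martin-L\"of
randomness. We determine exactly which further bets are needed. Given any
set \(\Gamma\) of Boolean functions, allow a computable strategy also to
bet, at fair odds, on the value of a function from \(\Gamma\) at positions
of its choice. We prove that this game characterizes Martin-L\"of
randomness except in three cases: apart from single bits, its questions
are all conjunctions, all disjunctions, or all implications between two
bits. In particular, bets on the majority of three bits suffice. In the
other direction, one sequence that is not Martin-L\"of random defeats all
three exceptional games, which strengthens the Liu--Meng separation. We
also obtain a stationary Markov source of positive entropy for which
Kolmogorov--Loveland randomness and Martin-L\"of randomness coincide.
\end{abstract}

\section{Introduction}

A gambler who bets at fair odds on independent coin tosses almost surely
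has bounded capital. Martin-L\"of randomness~\cite{MartinLof} is the
corresponding property of an individual sequence, provided that the
gambler's capital is only required to be approximable from below. Such a
gambler need not be able to compute any of its bets. Schnorr~\cite{Schnorr}
objected to the definition on this ground, and his objection led to a long
search for a computable betting game that defines the same sequences.

The main candidate was the game of Muchnik, Semenov and
Uspensky~\cite{MSU}, in which a computable strategy bets on one bit at a
time and chooses the order adaptively. It defines Kolmogorov--Loveland
randomness. Whether this notion equals Martin-L\"of randomness was a
central question of the subject~\cite{MMNRS,MillerNies} until Liu and
Meng~\cite{LM} showed that it is strictly weaker. Kjos-Hanssen~\cite{KH}
used their construction to show that it even depends on the base in which
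a real number is written.

Equality is known for much more permissive games. Merkle, Mihailovi\'c and
Slaman~\cite{MMS} proved it for the martingale processes studied by
Hitchcock and Lutz~\cite{HL}. Petrovi\'c proved it for strategies that may
split the remaining sequences into any two clopen sets of equal
measure~\cite{PetrovicPair}, and for Kolmogorov--Loveland strategies that
play on a computable encoding of the sequence~\cite{PetrovicEncoding}. In
these games one answer can depend on arbitrarily many bits of the original
sequence. Where does the boundary lie? Which questions must a computable
gambler be allowed to ask in order to detect every failure of
Martin-L\"of randomness?

Let \(\Gamma\) be any set of Boolean functions, finite or infinite. A
\emph{\(\Gamma\)-strategy} is a computable strategy that at each step asks
for one bit, or for the value of a function from \(\Gamma\) at positions
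of its choice, and may bet on the answer at fair odds. A sequence is
\emph{\(\Gamma\)-random} if every \(\Gamma\)-strategy has bounded capital
on it. The empty set gives Kolmogorov--Loveland randomness.

Call a Boolean function \(f\) \emph{conjunctive} if \(f\) or \(\neg f\) is
the conjunction of a possibly empty set of its variables, with no variable
negated. Define \emph{disjunctive} in the same way. Call \(f\)
\emph{implicative} if it depends on at most one variable, or if \(f\) or
\(\neg f\) is \(x\to y\) for two of its variables. We say that \(\Gamma\)
is \emph{exceptional} if its members are all conjunctive, all disjunctive,
or all implicative.

\begin{theorem}
\label{thm:main}
Let \(\Gamma\) be a set of Boolean functions. The \(\Gamma\)-random
sequences are exactly the Martin-L\"of random sequences if and only if
\(\Gamma\) is not exceptional. Moreover, there is a single sequence that
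is \(\Gamma\)-random for every exceptional \(\Gamma\) and is not
Martin-L\"of random.
\end{theorem}

Like the classifications of Post~\cite{Post} and Schaefer~\cite{Schaefer},
the theorem lists finitely many maximal classes outside which every set of
functions has full power. Majority of three bits captures Martin-L\"of
randomness, and so do any two of \(x\wedge y\), \(x\vee y\) and \(x\to y\)
together. Conjunctions of unbounded length do not. The separation
in~\cite{LM} is the case \(\Gamma=\varnothing\), and our proof does not
assume it. The proof also shows that the answer to the original question
changes when the fair coin is replaced by another finite-state source.

\begin{corollary}
\label{cor:markov}
There is a stationary binary Markov chain of finite order, with positive
entropy and transition probabilities in \(\{0,\frac12,1\}\), for which
Kolmogorov--Loveland randomness equals Martin-L\"of randomness.
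\end{corollary}

Conjunctions illustrate why the exceptional games fail. If a one has never
occurred in a conjunction found to be true, we can erase it without
changing any answer. Erasing a few such ones changes the sum of the
positions of the ones, modulo a prime, by an almost uniform amount. A
strategy that leaves many bits uncertain therefore learns little about
this sum. For implications, a correlation inequality takes the place of
erasure. We impose infinitely many congruences, an idea of
Petrovi\'c~\cite{PetrovicOpen} that is also used in~\cite{LM}. From~\cite{LM}
we take the choice of \emph{pools} of positions by a weak limit, and the
division of the inputs into those on which a strategy learns the pools and
those on which it does not. Their argument counts unread bits, which are
independent. Here every bit may already have occurred in a question, so
we work with conditional variances and dependent bits.
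Sections~\ref{sec:preparing} and~\ref{sec:construction} carry this out.

In every other game, a strategy can learn its input up to two candidates,
the true sequence and a \emph{decoy} that differs from it in about half of
the positions. With conjunctions and implications alone, this requires
moving one secret bit through an infinite series of registers built from
the input itself. We construct \(1024\) decoy maps that together expand
all sets of small measure. Expansion lets us enumerate a level of a
universal test so that the true sequence appears before three quarters of
its decoys. Each of \(1024\) strategies then bets on whichever of its two
candidates appears first. Sections~\ref{sec:schemes} and~\ref{sec:capital}
give this half of the proof.

\section{Preliminaries}
\label{sec:preliminaries}

Let \(\lambda\) be fair-coin measure on \(2^\N\). Expectations refer to
\(\lambda\) unless another law is shown, and \(X|n\) denotes the first
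\(n\) bits of \(X\). A \emph{Martin-L\"of test} is a uniformly effectively
open sequence \((O_n)\) with \(\lambda(O_n)\le2^{-n}\). A sequence is
\emph{Martin-L\"of random} if it lies outside \(\bigcap_nO_n\) for every
test. List the tests effectively, and let \(U_k\) be the union, over
\(e\ge0\), of the levels \(n\ge e+k+2\) of the \(e\)th test. Then \((U_k)\)
is a test, and each \(U_k\) contains all sufficiently high levels of any
given test.

A \emph{\(\Gamma\)-question} asks for \(X(a)\), or for
\(f(X(a_1),\ldots,X(a_k))\) with \(f\in\Gamma\) and distinct positions
\(a_1,\ldots,a_k\). A \emph{scan rule} is a total computable map that
assigns a \(\Gamma\)-question to every finite string of answers, or
\emph{transcript}. The \emph{cell} \(C(v)\) of a transcript \(v\) is the
clopen set of inputs that produce it. A \emph{\(\Gamma\)-strategy} is a
scan rule with a computable nonnegative capital function \(d\), of initial
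value \(1\), such that
\[
 d(v)\lambda(C(v))=d(v0)\lambda(C(v0))+d(v1)\lambda(C(v1)).
\]
Write \(\F_t\) for the \(\sigma\)-algebra generated by the first \(t\)
answers, \(\F_\infty\) for the one generated by all answers, and \(d_t\)
for the capital after \(t\) answers. The strategy \emph{succeeds} on \(X\)
if \(\sup_td_t(X)=\infty\). Since \((d_t)\) is a martingale, the sets
\(\{\sup_td_t>2^n\}\) form a test. Hence Martin-L\"of random sequences are
\(\Gamma\)-random for every \(\Gamma\).

A question may be repeated, which allows a strategy to wait. For
\(\Gamma=\varnothing\) we still obtain Kolmogorov--Loveland randomness,
because partial and total strategies define the same
notion~\cite{Merkle}. For a computable measure \(\mu\), replace
\(\lambda\) by \(\mu\) in these definitions and regard sequences outside
the support as nonrandom.

We use three standard facts. First, let \((F_k)\) be a computable sequence
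of clopen sets for which \(\sum_k\lambda(F_k)\) is finite and computable.
Then \(\sum_k\lambda(F_k\mid X|n)\) is a computable martingale. Thus one
left-to-right strategy succeeds on every \(X\) that lies in infinitely
many \(F_k\). Second, subsets \(A,B\) of a finite Boolean cube satisfy
Daykin's inequality \(|A||B|\le|A\vee B||A\wedge B|\), where \(A\vee B\)
and \(A\wedge B\) are the sets of pairwise joins and
meets~\cite{Daykin}. Third, increasing functions have nonnegative
covariance under the uniform law on a sublattice of a finite cube. This is
a case of the FKG inequality~\cite{FKG}.

\section{Restrictions to two variables}
\label{sec:faces}

A \emph{face} of a Boolean function is obtained by fixing all but two of
its variables. It is \emph{degenerate} if it depends on at most one of the
two. Up to negating the value and exchanging the variables, every other
face is \(x\oplus y\), \(x\wedge y\), \(x\vee y\) or \(x\to y\). We call
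this its \emph{type}.

\begin{lemma}
\label{lem:faces}
If \(\Gamma\) is not exceptional, then the faces of its members include
the type \(\oplus\) or at least two of the types \(\wedge,\vee,\to\).
\end{lemma}

\begin{proof}
Suppose that all nondegenerate faces of \(f\) have type \(\wedge\). Let
\(\partial_if\) be the change in \(f\) when \(x_i\) is raised from \(0\) to
\(1\). Inspection of the faces shows that a nonzero value of
\(\partial_if\) is unchanged when another variable is raised. Negate \(f\)
if necessary so that \(f(1,\ldots,1)=1\). Then \(\partial_if=1\) at the top
of the cube for each variable on which \(f\) depends. It follows that
\(f\) is monotone and is the conjunction of these variables. The type
\(\vee\) is symmetric. In particular, a function whose faces are all
degenerate depends on at most one variable.

Now suppose that \(f\) has a nondegenerate face and that all such faces
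have type \(\to\). Any face whose values at \(01\) and \(10\) agree is then
constant. We may assume that one face is \(x\wedge\neg y\). Let \(z\) be a
third variable, and suppose that \(z=0\) on this face. In the coordinates
\(xyz\) we have \(f(100)=1\) and \(f(000)=f(010)=f(110)=0\). The faces
\(y=0\) and \(x=1\) are not constant, so \(f(001)=0\) and \(f(101)=1\). The
face \(x=0\) is now constant, and therefore so is the face \(y=1\). Thus
\(f(011)=f(111)=0\), and the face \(z=1\) is again \(x\wedge\neg y\). If
the given face has \(z=1\), complement all variables and exchange \(x\)
with \(y\). By repeating this step we see that \(f=x\wedge\neg y\)
everywhere.
\end{proof}

\section{Preparing the separation}
\label{sec:preparing}

List, not necessarily effectively, all strategies whose questions are all
conjunctive, all disjunctive, or all implicative. Assign one of these
three kinds to each entry. Let \(\F^i_t\) be the filtration of the \(i\)th
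strategy, \(i\ge1\). For a position \(a\) and \(t\le\infty\), put
\[
 m^i_{a,t}=\E[X(a)\mid\F^i_t],\qquad
 g^i_{a,t}=\Var(X(a)\mid\F^i_t)=m^i_{a,t}(1-m^i_{a,t}).
\]
We omit \(i\) when it is fixed. For \(V\le t\) and finite \(G\subset\N\),
we have
\begin{gather}
 \E g_{a,V}-\E g_{a,t}=\E(m_{a,t}-m_{a,V})^2,\qquad
 |g_{a,t}-g_{a,V}|\le|m_{a,t}-m_{a,V}|,\label{eq:increments}\\
 \E\Var\Bigl(\sum_{a\in G}X(a)\Bigm|\F_t\Bigr)\le|G|/4.
 \label{eq:variance}
\end{gather}

\subsection{Pools of positions}

Put \(p(a)=\sum_i2^{-i}\E g^i_{a,\infty}\) and \(p_*=\liminf_ap(a)\). By
weak compactness and diagonalization, there are positions
\(a_1<a_2<\cdots\) such that \(p(a_k)\to p_*\) and, for every \(i\), the
functions \(g^i_{a_k,\infty}\) converge weakly in \(L^2(\lambda)\). The
limit \(g^i\) is \(\F^i_\infty\)-measurable, takes values in \([0,1/4]\),
and satisfies \(\sum_i2^{-i}\E g^i=p_*\). Fix, for the whole construction,
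\[
 H_i=\{g^i=0\},\qquad L_i=\{g^i>0\}.
\]

Given a rule and a finite set \(G\), the \emph{slice} of \(X\) at time
\(t\) is the set of assignments on \(G\) that can be substituted into
\(X\) without changing its first \(t\) answers. A \emph{subcube} is a set
of assignments obtained by fixing some coordinates and leaving the others
free. For a conjunctive rule, call a position \emph{forced} once it has
occurred in a conjunction found to be true. Changing an unforced one to
zero preserves all answers so far.

The next lemma adapts the pool lemma of~\cite{LM}.

\begin{lemma}
\label{lem:pools}
Fix \(j,z,V_0\) and a rational \(\delta>0\). There are clopen sets
\(H'_i\) with \(\lambda(H_i\triangle H'_i)<\delta\) for \(i\le j\), and a
program with the following property. For every sufficiently large \(q\),
it outputs a set \(G\subset[z,\infty)\) of size \(q\) and a horizon
\(V\ge V_0\) such that, for all \(i\le j\) and \(t\ge V\),
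\begin{enumerate}
\item[\textup{(a)}] \(H'_i\in\F^i_V\), and rounding the numbers
 \(m^i_{a,V}\) gives all bits \(X(a)\), \(a\in G\), correctly on \(H'_i\),
 outside a set of measure less than \(\delta\);
\item[\textup{(b)}] \(\|q^{-1}\sum_{a\in G}g^i_{a,t}-g^i\|_1<\delta\);
\item[\textup{(c)}] \(\sum_{a\in G}\E(m^i_{a,t}-m^i_{a,V})^2<\delta q\);
\item[\textup{(d)}]
 \(\sum_{a,b\in G,\,a\ne b}\E\Cov(X(a),X(b)\mid\F^i_t)<1+\delta q\);
\item[\textup{(e)}] if rule \(i\) is conjunctive or disjunctive, its slice
 at time \(V\) is a subcube with probability greater than \(1-\delta\).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a rational \(\xi>0\) with \(5\cdot2^j\xi<\delta\) and
\(3\xi+(5\cdot2^j\xi)^{1/2}<\delta\). Choose \(D\ge j\) with
\(2^{-D}<\xi\), and \(z'\ge z\) with \(p(a)>p_*-\xi\) for all \(a\ge z'\).
For \(i\le D\), take a rational function \(f_i\) of finitely many bits with
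\(\|f_i-g^i\|_1<\xi\). After increasing \(V_0\), we can take
\(H'_i\in\F^i_{V_0}\) with \(\lambda(H_i\triangle H'_i)<\delta/2\).

Using these finite data, the program searches for \(G\subset[z',\infty)\)
of size \(q\) and \(V\ge V_0\) that satisfy (a), (e) and
\begin{equation}
 \Bigl\|\frac1q\sum_{a\in G}g^i_{a,V}-f_i\Bigr\|_1<2\xi\quad(i\le D),
 \qquad
 \sum_{a\ne b}\E\Cov(X(a),X(b)\mid\F^i_V)<1\quad(i\le j).
 \label{eq:search}
\end{equation}
All these conditions are decidable. For an accepted pair and \(t\ge V\),
\[
 p_*-2\xi<\sum_{i\le D}\frac{2^{-i}}q\sum_{a\in G}\E g^i_{a,t}
 \le\sum_{i\le D}\frac{2^{-i}}q\sum_{a\in G}\E g^i_{a,V}<p_*+3\xi .
\]
By \eqref{eq:increments}, the sum in (c) is less than \(5\cdot2^j\xi q\).
This gives (c) and then (b). The sum in (d) equals the left side of
\eqref{eq:variance} minus \(\sum_a\E g^i_{a,t}\). The first of these terms
does not increase with \(t\), and the second falls by less than
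\(\delta q\) after \(V\). This gives (d).

To prove that the search halts, choose \(q\) positions successively from
\((a_k)\), each sufficiently far beyond the preceding ones. By weak
convergence we can arrange, for distinct chosen positions \(a,b\), that
\[
 \E[\one_{H_i}g^i_{a,\infty}]<\frac{\delta}{8q},\qquad
 |\langle g^i_{a,\infty}-g^i,\,g^i_{b,\infty}-g^i\rangle|<\frac{\xi^2}2
 \qquad(i\le D).
\]
For fixed \(a\), the quantity
\(\E\Cov(X(a),X(b)\mid\F^i_\infty)=\frac14-\E[m^i_{a,\infty}X(b)]\) tends
to zero as \(b\to\infty\). We can therefore make it less than \(q^{-2}\).
The average of the \(g^i_{a,\infty}\) is within
\((1/q+\xi^2/2)^{1/2}\) of \(g^i\) in \(L^2\). For large \(q\), martingale
convergence now gives \eqref{eq:search} at every sufficiently large
\(V\). The measure of the inputs in \(H_i\) with a rounding error at \(a\)
is at most \(4\E[\one_{H_i}(X(a)-m^i_{a,V})^2]\), which tends to
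\(4\E[\one_{H_i}g^i_{a,\infty}]\). So (a) also holds for large \(V\).

For (e), consider a conjunctive rule; the disjunctive case is symmetric.
In its infinite run on \(X\), take the first conjunction whose only zero
is at \(a\). Let \(h_a(X)\) be its largest position, or \(0\) if there is
no such conjunction. When choosing the successor \(a'\) of \(a\) in \(G\),
also require \(\lambda\{h_a\ge a'\}<\delta2^{-q}/q\). With probability
greater than \(1-\delta\), no modification of \(X\) on \(G\) lies in any of
these sets.

Suppose that the slice of such an \(X\) at time \(V\) is not a subcube.
There is then a minimal set \(Z\) of unforced positions of \(G\) that
cannot all be ones in the slice, with \(|Z|\ge2\). Put \(a=\min Z\).
Modify \(X\) on \(G\) so that its unforced ones there are exactly
\(Z\setminus\{a\}\). The modified input has the same first \(V\) answers.
One of its first \(V\) conjunctions has its only zero at \(a\). By
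minimality, each such conjunction contains \(Z\). Thus \(h_a\ge a'\) on
this input, a contradiction.
\end{proof}

\subsection{Equidistribution of a congruence}

Let \(q\) be an odd prime. Identify an assignment on \(\Z_q\) with its set
\(x\) of ones, and put \(h(x)=\sum_{a\in x}a\in\Z_q\). Call a probability
law \(\nu\) on assignments \emph{supermultiplicative} if
\[
 \frac{\nu(x\setminus Z)}{\nu(x)}\ge
 \prod_{a\in Z}\frac{\nu(x\setminus\{a\})}{\nu(x)}
 \qquad\text{whenever }\nu(x)>0\text{ and }Z\subseteq x.
\]
Fix \(0<\gamma<1\), \(K\ge1\) and \(W\subseteq\Z_q\). A zero
\(a\in W\setminus x\) is \emph{soft} if \(\nu(x\cup\{a\})\ge\nu(x)/K\). Let
\(\beta(x)\) be the fraction of \(W\setminus x\) that is soft if
\(|W\setminus x|\ge\gamma q\), and put \(\beta(x)=0\) otherwise.

A single residue class has probability about \(1/q\), so a small additive
error in \(\nu\) could remove it completely. The next lemma excludes this.

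\begin{lemma}
\label{lem:congruence}
Given \(\gamma,K\) and \(0<\varepsilon<1\), there is an integer \(s\) such
that, for all sufficiently large primes \(q\), all supermultiplicative
\(\nu\), all \(W\) and all \(y\in\Z_q\),
\[
 q\,\nu(h=y)\ge1-\varepsilon-s\,\E_\nu(1-\beta).
\]
\end{lemma}

\begin{proof}
First consider weights \(w_a\in[0,K]\), \(a\in\Z_q\), with sum
\(T\ge\gamma q/2\). The law \(\mu=w/T\) is at most \(\Lambda/q\) at each
point, where \(\Lambda=2K/\gamma\). A nontrivial character maps \(\Z_q\)
bijectively onto the \(q\)th roots of unity. For large \(q\), an arc
covering a fraction \(1/(4\Lambda)\) of the circle therefore receives mass
at most \(1/2\). Hence every nontrivial Fourier coefficient of \(\mu\) has
modulus at most \(c=\frac12+\frac12\cos(\pi/(4\Lambda))<1\). By Parseval's
identity, the squared moduli sum to at most \(\Lambda\).

For \(s\ge3\), the probability that \(s\) independent samples from \(\mu\)
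have a given sum is thus at least \((1-\Lambda c^{s-2})/q\). The
probability that they have this sum and contain a repetition is at most
\(s^2\Lambda^2/q^2\). Choose \(s\ge3\) with
\(\Lambda c^{s-2}\le\varepsilon/4\) and \(2^{-s}\le\varepsilon/2\). For
large \(q\) and every \(y'\),
\begin{equation}
 \sum_{|Z|=s,\ h(Z)=y'}\ \prod_{a\in Z}w_a
 \ge\Bigl(1-\frac\varepsilon3\Bigr)\frac{T^s}{s!\,q}.
 \label{eq:sums}
\end{equation}

For \(\nu(x)>0\), let \(w_a(x)=\nu(x\setminus\{a\})/\nu(x)\) if
\(a\in x\cap W\) and this ratio is at most \(K\). Otherwise let
\(w_a(x)=0\). Write \(n(x)=|W\setminus x|\). Put
\(R(x)=\sum_aw_a(x)/(n(x)+1)\) if \(n(x)+1\ge\gamma q\), and \(R(x)=0\)
otherwise. The substitution \(x'=x\setminus\{a\}\) gives
\(\E_\nu R=\E_\nu\beta\).

An assignment \(x'\) has exactly \(\binom{n(x')}s\) representations as
\(x\setminus Z\) with \(Z\subseteq x\cap W\) and \(|Z|=s\). By
supermultiplicativity,
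\[
 \nu(h=y)\ge\sum_x\nu(x)\binom{n(x)+s}s^{-1}
 \sum_{|Z|=s,\ h(Z)=h(x)-y}\ \prod_{a\in Z}w_a(x).
\]
If \(R(x)\ge1/2\), then \eqref{eq:sums} applies with \(T=R(x)(n(x)+1)\).
For large \(q\) we obtain
\[
 q\,\nu(h=y)\ge(1-\varepsilon/2)\,\E_\nu[R^s\one_{R\ge1/2}]
 \ge(1-\varepsilon/2)\bigl((\E_\nu\beta)^s-2^{-s}\bigr)
\]
by Jensen's inequality. The lemma follows from
\((\E_\nu\beta)^s\ge1-s\,\E_\nu(1-\beta)\).
\end{proof}

\subsection{Hiding the congruence}

For a pool \(G\) of odd prime size \(q\), label its positions by \(\Z_q\)
in increasing order, and let \(E_y=\{X:h(X|_G)=y\}\). Every nontrivial
\(q\)th root of unity \(\omega\) satisfies
\(\prod_{a\in\Z_q}(1+\omega^a)=2\). Fourier inversion gives
\begin{equation}
 |\lambda(E_y)-1/q|\le2^{1-q}.
 \label{eq:balanced}
\end{equation}

\begin{lemma}
\label{lem:hiding}
Fix \(j,z\) and \(\theta>0\). If \(\delta\) is sufficiently small and
\(q\) is a sufficiently large prime, then every pool from
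Lemma~\ref{lem:pools} satisfies
\[
 \lambda(A\mid E_y)\ge\lambda(A)-\theta
\]
for all \(i\le j\), all \(y\), and all \(A\subseteq L_i\) that are
measurable with respect to \(\F^i_\infty\) and \(X|z\) together.
\end{lemma}

\begin{proof}
Choose \(0<\tau<1\) with \(\lambda\{0<g^i<2\tau\}<\theta/4\) for all
\(i\le j\). Take \(s\) from Lemma~\ref{lem:congruence} with
\(\gamma=\tau/8\), \(K=4/\tau\) and \(\varepsilon=\theta/4\); we may assume
\(\theta<1\). Implied constants below depend only on \(\tau\) and \(z\).
Fix \(i\), and put \(L'=\{g^i\ge2\tau\}\). By (b), for each finite
\(t\ge V\),
\begin{equation}
 \sum_{a\in G}g_{a,t}\ge\tau q
 \quad\text{on \(L'\), outside a set of measure at most \(\delta/\tau\)}.
 \label{eq:uncertain}
\end{equation}

For each such \(t\) we shall condition on information that includes
\(\F_t\) and \(X|z\). The conditional law \(\nu\) of \(X|_G\) will be
supermultiplicative. We shall also choose \(W\subseteq G\), determined by
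this information, with two properties. On \(L'\), outside a set of measure
\(O(\delta+1/q)\), the set \(W\) contains at least \(\gamma q\) zeros. The
expected number of zeros in \(W\) that are not soft is
\(O(\delta q+\sqrt q)\). Together these give
\begin{equation}
 \E[\one_{L'}(1-\beta)]=O(\delta+q^{-1/2}),\quad\text{uniformly in }t.
 \label{eq:soft}
\end{equation}

\emph{Conjunctive rules.} Condition on \(\F_t\) and all bits outside
\(G\). Then \(\nu\) is uniform on the slice at time \(t\). It is
supermultiplicative, since no forced one can be erased and any set of
unforced ones can. If the slice at time \(V\) is a subcube, let \(W\) be
its set of free coordinates. Otherwise let \(W\) be empty.

Given \(\F_V\), the number of unforced ones in \(G\) at time \(V\) has mean
at least \(\sum_ag_{a,V}\). It differs from \(\sum_{a\in G}X(a)\) by an
\(\F_V\)-measurable quantity. By \eqref{eq:variance},
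\eqref{eq:uncertain}, Chebyshev's inequality and (e), we have
\(|W|\ge\tau q/2\) on \(L'\) outside measure \(O(\delta+1/q)\). Given
\(\F_V\) and the bits outside \(G\), the bits on \(W\) are independent and
fair. This proves the first property.

If a zero \(a\in W\) is not soft, then raising it gives an input on which
\(a\) is unforced at time \(V\) and forced at time \(t\). On that input
\(m_{a,V}\le1/2\) and \(m_{a,t}=1\). Flipping a fixed bit preserves
\(\lambda\), so by (c) the expected number of these zeros is at most
\(4\delta q\).

\emph{Implicative rules.} Condition on \(\F_t\) and \(X|z\). Cells are
defined by conditions \(X(a)=0\), \(X(a)=1\) and \(X(a)\le X(b)\). They are
therefore lattices, and remain so when \(X|z\) is fixed. Apply Daykin's
inequality to the members with patterns \(x\) and \(x'\) on \(G\), using
the finitely many relevant positions. It gives
\(\nu(x)\nu(x')\le\nu(x\cup x')\nu(x\cap x')\), and induction on \(|Z|\)
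shows that \(\nu\) is supermultiplicative.

Put \(W=\{a\in G:g_{a,t}\ge\tau/2\}\). Where the inequality in
\eqref{eq:uncertain} holds, the number of zeros in \(W\) has mean at least
\(\tau q/2\) given \(\F_t\). All covariances given \(\F_t\) are
nonnegative, so its conditional variance is at most that of
\(\sum_{a\in G}X(a)\). Now \eqref{eq:variance} and Chebyshev's inequality
give the first property.

Fix a cell of \(\F_t\) and \(a\in W\). Let \(\mu_0,\mu_1\) be the laws of
the bits on \(I=(G\setminus\{a\})\cup[0,z)\) in this cell, given
\(X(a)=0\) and \(X(a)=1\). The FKG inequality says that \(\mu_1\)
stochastically dominates \(\mu_0\). A monotone coupling~\cite{Strassen}
bounds their total variation distance by
\[
 \sum_{b\in I}\bigl(\E_{\mu_1}X(b)-\E_{\mu_0}X(b)\bigr)
 =\frac1{g_{a,t}}\sum_{b\in I}\Cov(X(a),X(b)\mid\F_t).
\]
Since \(m_{a,t}\ge\tau/2\), a zero at \(a\) is soft unless the pattern on
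\(I\) satisfies \(\mu_1<\mu_0/2\). The \(\mu_0\)-measure of such patterns
is at most twice the total variation distance. Sum over \(a\) and take
expectations. The covariances with \(b\in G\) total less than
\(1+\delta q\) by (d). Those with \(b<z\) total at most \(z\sqrt q\), by
Cauchy--Schwarz and \eqref{eq:variance}. This proves the second property.

\emph{Conclusion.} Put \(A'=A\cap L'\). Choose sets \(A_t\), determined by
\(\F_t\) and \(X|z\), with \(\lambda(A_t\triangle A')\to0\). Integrate the
inequality of Lemma~\ref{lem:congruence} over \(A_t\), use
\eqref{eq:soft}, and let \(t\to\infty\). The result is
\[
 q\,\lambda(A'\cap E_y)\ge\lambda(A)-\theta/2-s\,O(\delta+q^{-1/2}).
\]
The integer \(s\) was fixed before \(\delta\) and \(q\), so
\eqref{eq:balanced} gives the lemma for these two kinds of rule.
Complementing all bits turns a disjunctive rule into a conjunctive one and
sends \(E_y\) to \(E_{-y}\). This covers the remaining kind.
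\end{proof}

\section{Choosing the congruences}
\label{sec:construction}

We now construct the sequence in the second assertion of
Theorem~\ref{thm:main}. Replace each capital \(d(v)\) by a computable
rational strictly between \(d(v)+2^{-|v|-1}\) and \(d(v)+2^{-|v|}\). For
strategy \(i\) this gives a rational supermartingale \((d^i_t)\) with
\(d^i_0<2\). It suffices to keep these supermartingales bounded.

Given an integer bound \(c_i\ge1\), let \(B_i\) be the open set on which
\(d^i_t\ge c_i\) for some \(t\). Let \(C\) be a nonempty clopen set and
\(P=\lambda(\,\cdot\mid C)\). The ratio \(d^i_t/\lambda(C\mid\F^i_t)\) is a
\(P\)-supermartingale. Hence so is the process
\[
 \psi^i_t=\min\Bigl\{1,\frac{d^i_t}{c_i\,\lambda(C\mid\F^i_t)}\Bigr\},
 \quad\text{stopped at the first }t\text{ with }d^i_t\ge c_i .
\]
It converges \(P\)-almost surely, and its limit is \(1\) on \(B_i\). Define
the \emph{cost} of \(C\) by
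\[
 \kappa_i(C)=\E_P\bigl[\one_{H_i}\psi^i_\infty+\one_{L_i\cap B_i}\bigr].
\]
The integrand lies between \(\one_{B_i}\) and \(\psi^i_\infty\), so
\begin{equation}
 \lambda(B_i\mid C)\le\kappa_i(C)\le\frac2{c_i\lambda(C)}.
 \label{eq:cost}
\end{equation}

\begin{lemma}
\label{lem:extension}
Given \(C\), bounds \(c_1,\ldots,c_j\) and \(\varepsilon>0\), there is a
nonempty clopen set \(C'\subseteq C\cap U_j\) with
\(\sum_{i\le j}\kappa_i(C')\le\sum_{i\le j}\kappa_i(C)+\varepsilon\).
\end{lemma}

\begin{proof}
Let \(C\) be determined by \(X|z\). Put \(\zeta=\varepsilon/(6j)\) and
\(\theta=\zeta\lambda(C)\). Choose \(V_0\) so that
\(\E_P|\psi^i_t-\psi^i_\infty|<\zeta\) for \(t\ge V_0\) and \(i\le j\).
Apply Lemma~\ref{lem:pools} with \(\delta<\theta\) small enough for
Lemma~\ref{lem:hiding}. Let \((G,V)\) be the output for a sufficiently
large prime \(q\). Write \(P_y=\lambda(\,\cdot\mid C\cap E_y)\), and let
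\(\psi^{i,y}_t\) be the process associated with \(C\cap E_y\).

By the bounds on the integrand and the supermartingale property,
\begin{equation}
 1-\kappa_i(C\cap E_y)\ge
 \underbrace{\E_{P_y}[\one_{H'_i}(1-\psi^{i,y}_V)]}_{s_i(y)}
 +P_y\bigl(L_i\setminus(B_i\cup H'_i)\bigr).
 \label{eq:split}
\end{equation}
The events \(C\) and \(E_y\) are independent. Lemma~\ref{lem:hiding},
applied to \((C\cap L_i)\setminus(B_i\cup H'_i)\), shows that the last term
is at least \(P(L_i\setminus B_i)-2\zeta\) for \emph{every} \(y\).

We bound \(s_i(y)\) on average. Put \(w_y=P(E_y\mid\F^i_V)\). Passing from
\(C\) to \(C\cap E_y\) multiplies the denominator at time \(V\) by \(w_y\).
Hence \(w_y\psi^{i,y}_V\le\psi^i_V\) on \(C\cap E_y\), and so
\(\psi^{i,y}_V\le\psi^i_V+1-w_y\). It follows that
\[
 \sum_yP(E_y)s_i(y)\ge\E_P[\one_{H'_i}(1-\psi^i_V)]
 -\E_P\Bigl[\one_{H'_i}\Bigl(1-\sum_yw_y^2\Bigr)\Bigr].
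\]
We have \(1-\sum_yw_y^2\le2(1-\max_yw_y)\). The rounding in (a) gives an
\(\F^i_V\)-measurable guess at the residue, so the last expectation is at
most \(2\zeta\). The average of \(s_i(y)\) is therefore at least
\(\E_P[\one_{H_i}(1-\psi^i_\infty)]-4\zeta\).

The numbers \(s_i(y)\) are rationals computable from \(q\) and \(y\). Let
\(y(q)\) be the least residue that maximizes \(\sum_{i\le j}s_i(y)\). By
\eqref{eq:split}, the total cost of \(C\cap E_{y(q)}\) exceeds that of
\(C\) by at most \(6j\zeta=\varepsilon\).

Finally, let \(q_n\) be the least prime above \(2^{n+1}\). For large \(n\),
let \(O_n\) be the set \(E_{y(q_n)}\) on the pool of size \(q_n\). Take
\(O_n\) empty for smaller \(n\). By \eqref{eq:balanced} this is a
Martin-L\"of test. Thus \(O_n\subseteq U_j\) for all large \(n\), and we
may take \(C'=C\cap O_n\).
\end{proof}

Start with \(C_0=2^\N\). At stage \(j\ge1\), use \eqref{eq:cost} to choose
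\(c_j\) with \(\kappa_j(C_{j-1})<2^{-j-2}\). Obtain \(C_j\) from
\(C_{j-1}\) by Lemma~\ref{lem:extension} with \(\varepsilon=2^{-j-2}\).
Then \(\sum_{i\le j}\kappa_i(C_j)<1/2\) for every \(j\). By
\eqref{eq:cost}, the nested closed sets
\(C_j\setminus\bigcup_{i\le j}B_i\) are nonempty. A sequence in their
intersection lies in every \(U_j\), and every listed strategy has bounded
capital on it. This proves the second assertion of Theorem~\ref{thm:main},
and with it one direction of the first.

\section{Preparing the strategies}
\label{sec:schemes}

Suppose now that \(\Gamma\) is not exceptional. A strategy that has read
enough zeros and ones can use them as fixed arguments, and so can ask for
any given face of a member of \(\Gamma\). By Lemma~\ref{lem:faces}, we may
assume in this section that the available questions include \(\oplus\) or
two of \(\wedge,\vee,\to\).

\subsection{Schemes with two candidates}

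Put \(\ell=1024\). Fix \(0\le i<\ell\) and a rational \(\eta>0\). Call the
positions congruent to \(i\) modulo \(\ell\) \emph{auxiliary}, and list the
others as \(p_1<p_2<\cdots\). A position is \emph{touched} once it has
occurred in a question.

An \emph{\((i,\eta)\)-scheme} is a computable procedure that asks finitely
many questions in each of the stages \(j=0,1,\ldots\). Some transcripts at
the end of stage \(j\) are declared \emph{live}. For each live \(\sigma\),
the procedure computes two disjoint clopen sets
\(\sigma^0,\sigma^1\subseteq C(\sigma)\) of equal positive measure, called
its \emph{parts}. Let \(Y_j\) be the union of all parts at stage \(j\), and
put \(Y_{-1}=2^\N\). We require the following for every \(j\) and every
live \(\sigma\) at stage \(j\).
\begin{enumerate}
\item[(S1)] The two parts fill at least \(9/10\) of \(C(\sigma)\), and
 \(X|p_{j+1}\) is constant on each part.
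\item[(S2)] If \(j\ge1\), then \(\sigma\) extends a live transcript
 \(\rho\) of stage \(j-1\), and \(\sigma^u\subseteq\rho^u\) for \(u=0,1\).
\item[(S3)] \(\lambda(Y_{j-1}\setminus Y_j)\le\eta2^{-j-1}\).
\item[(S4)] Fix bits \(b_0,b_1\). Take the live extensions of \(\sigma\) at
 stage \(j+1\) for which \(X(p_{j+1})=b_u\) on part \(u\), for both
 \(u\). Their parts have total measure at most
 \(\frac14\lambda(\sigma^0\cup\sigma^1)\).
\end{enumerate}
The index \(u\) is the bit that the scheme keeps secret from itself. The
last condition makes the next bits of the two candidates behave as
independent coin tosses.

\begin{lemma}
\label{lem:scheme}
There is an \((i,\eta)\)-scheme, uniformly computable in \(i\) and
\(\eta\). If \(\oplus\) is available, the scheme needs only single bits and
sums \(X(a)\oplus X(b)\) with \(|a-b|\le2\ell\).
\end{lemma}

\begin{proof}
\emph{The type \(\oplus\).} Put \(u=X(i)\), and call
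\(i,i+2\ell,i+4\ell,\ldots\) the \emph{chain}. At stage \(j\), ask for the
sums of consecutive chain bits until the chain has passed \(p_{j+1}\).
Read the untouched auxiliary positions below \(p_{j+1}\) that are off the
chain. If \(j\ge1\), read one further untouched auxiliary position off the
chain. If it holds \(0\), read \(X(p_j)\). If it holds \(1\), ask for the
sum of \(X(p_j)\) and the next chain bit. Every transcript that occurs is
live, and the value of \(u\) divides its cell into the two parts. The four
values of the last two answers are equally likely and give the four pairs
\((b_0,b_1)\). Thus (S1)--(S4) hold.

\emph{The types \(\wedge\) and \(\to\).} A \emph{register} with a finite
label set \(\mathcal L\) and multiplicity \(N\) has a \emph{pointer}
position for each \((c,m)\in\mathcal L\times\{1,\ldots,N\}\). It also has
an \emph{output} position for each function
\(\varphi:\mathcal L\to\{0,1\}\). Its constraints say that no two pointers
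are both \(1\), and that if pointer \((c,m)\) is \(1\), then output
\(\varphi\) is \(\varphi(c)\). Each constraint is an implication or a
negated conjunction of two bits. A solution is \emph{valid} if some
pointer is \(1\). There is one valid solution for each pointer, and the
number of invalid solutions does not depend on \(N\).

To \emph{prepare} a register, take untouched auxiliary positions and ask
about all the constraints. If one fails, read all these positions and try
again on new ones, up to a fixed number of attempts. After a successful
attempt the register is uniform over the solutions and independent of all
other bits. If every attempt fails, the transcript is not live.

Stage \(j\) begins by reading the untouched auxiliary positions below
\(p_{j+1}\). It then prepares a register of multiplicity \(N_j\), to be
chosen below. We maintain this description of each live \(\sigma\). There
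are distinct labels \(c_0,c_1\) of the latest register. The part
\(\sigma^u\) consists of the inputs on which that register is valid with
label \(c_u\), and all other touched positions have certain values
determined by \(\sigma\) and \(u\). The two parts are exactly the inputs in
\(C(\sigma)\) on which the latest register is valid. Each part thus
consists of \(N_j\) assignments to the touched positions. At stage \(0\)
we use the labels \(0,1\) and ask nothing further.

For \(j\ge1\), identify \(J=\{0,1\}\times\{1,\ldots,N_{j-1}\}\) with the
old pointers \((c_u,m)\). On the two old parts together, the pointer
\(t_*\) that holds \(1\) is uniform on \(J\). Put
\(k=\lceil N_{j-1}^{1/2}\rceil\). The labels of the new register are the
pairs \((Z,e)\) with \(Z\subset J\), \(|Z|=k-1\) and \(e\in\{0,1\}\). After
preparing it, proceed as follows.
\begin{enumerate}
\item For each \(t\in J\), ask whether the output for ``\(t\notin Z\)''
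 implies \(X(t)\). Let \(Q\) be the set of \(t\) with answer yes. Continue
 only if \(|Q|=k\). When both registers are valid, \(Q=Z\cup\{t_*\}\).
\item Choose, as a function of \(Q\), a largest matching between its
 elements with first coordinate \(0\) and those with first coordinate
 \(1\). For each matched pair, read the output for
 ``\(Z=Q\setminus\{t\}\) for some \(t\) in this pair''. Continue only if
 exactly one of these outputs is \(1\).
\item Put \(x=X(p_j)\). Using the output for \(e\), ask for \(x\to e\) and
 \(e\to x\). If \(x\ne e\), this reveals both bits. If \(x=e\), read the
 output for \(e\oplus u\), where \(u\) is the first coordinate of the
 element of \(Q\setminus Z\). This function may be defined arbitrarily on
 labels with \(Z\not\subseteq Q\).
\end{enumerate}
The transcripts that complete all three steps are live.

Consider an input in a live cell whose new register is valid. The element
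\(t\) of \(Q\setminus Z\) satisfies \(X(t)=1\). So the old register is
valid, and \(t=t_*\) lies in the selected pair. For each \(u\), the
transcript determines \(t_*\), \(Z\), \(e\) and \(x\). By induction it also
determines every older touched position. Conversely, these values produce
the same transcript with any of the \(N_j\) pointers for the label
\((Z,e)\). The two labels are distinct, so the description is maintained.
This gives (S2) and the second half of (S1). The four outcomes of step~3
give the four pairs \((b_0,b_1)\), and their parts have equal measure.
This gives (S4).

It remains to choose the parameters. Given that both registers are valid,
step~1 fails with probability less than \(k/(2N_{j-1})\). If it succeeds,
\(Q\) is a uniform \(k\)-element subset of \(J\), and \(t_*\) is uniform in
\(Q\). The difference between the sizes of the two sides of \(Q\) has mean
zero and variance at most \(k\). So step~2 fails with probability at most
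\(k^{-1/2}\). Both bounds tend to zero as \(N_{j-1}\to\infty\).

In a live cell, the number of assignments to touched positions with an
invalid new register has a bound independent of \(N_j\) and of the number
of attempts, since failed attempts have been read completely. We can
therefore compute \(N_j\) large enough for the first half of (S1). We also
take it large enough to make an invalid register at stage \(j\), and
failure in steps~1 and~2 at stage \(j+1\), as unlikely as (S3) requires.
Then we allow enough attempts to obtain (S3) at stage \(j\).

\emph{The remaining pairs of types.} For \(\vee\) and \(\to\), complement
all bits. For \(\wedge\) and \(\vee\), give each register bit \(w\) a
partner \(\bar w\), and begin each attempt by checking that
\(w\wedge\bar w=0\) and \(w\vee\bar w=1\) for all partners. Every
implication used above involves a register bit. We replace \(w\to x\) by
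\(\bar w\vee x\), and \(x\to w\) by \(\neg(x\wedge\bar w)\).
\end{proof}

For a scheme with index \(i\), put \(Y^i=\bigcap_jY_j\), so that
\(\lambda(Y^i)\ge1-\eta\). Define a total computable map \(T_i\) on
\(2^\N\) as follows. If \(X\) lies in a part at stage \(j\), then
\((T_iX)|p_{j+1}\) is the constant prefix on the opposite part. From the
first stage at which \(X\notin Y_j\), complete \(T_iX\) with zeros.

By compactness and (S2), \(T_i\) is an involution of \(Y^i\) that exchanges
\(Y^i\cap\sigma^0\) with \(Y^i\cap\sigma^1\). These two sets have equal
measure, since the parts have equal measure at every later stage. Sets of
this form are nested or disjoint and generate the Borel sets of \(Y^i\).
Hence \(T_i\) preserves \(\lambda\) on \(Y^i\). On an input \(X\in Y^i\),
the answers determine the unordered pair consisting of \(X\) and its decoy
\(T_iX\).

\subsection{Expansion of small sets}

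\begin{lemma}
\label{lem:expansion}
Take one scheme for each \(i<\ell\). Every Borel set \(A\) with
\(\lambda(A)<e^{-\ell}\) satisfies
\[
 \frac1\ell\sum_{i<\ell}\lambda(Y^i\cap A\cap T_i^{-1}A)
 \le\frac{\lambda(A)}{32}.
\]
\end{lemma}

\begin{proof}
By approximation we may assume that \(A\) is clopen, with measure \(m>0\).
Put
\[
 r_p(X)=\frac{\lambda(A\mid X|(p+1))}{\lambda(A\mid X|p)},\qquad
 M_i=\prod_{p\equiv i\ (\mathrm{mod}\ \ell)}r_p,\qquad
 D_i=\prod_{p\not\equiv i\ (\mathrm{mod}\ \ell)}r_p,
\]
where \(r_p=1\) if its denominator vanishes. Each \(r_p\) has mean \(1\)
given \(X|p\), and \(r_p=1\) for all large \(p\). On \(A\) we have
\(M_iD_i=1/m\).

Give a live transcript \(\sigma\) at stage \(j\) of scheme \(i\) the weight
\[
 \lambda(\sigma^0\cup\sigma^1)\prod_{k\le j}r_{p_k}(X^0)\,r_{p_k}(X^1),
 \qquad X^0\in\sigma^0,\ X^1\in\sigma^1 .
\]
This is well defined by (S1). By (S4), the weights of its live extensions
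at the next stage sum to at most its own weight. Taking \(j\) large gives
\begin{equation}
 \int_{Y^i}D_i(X)\,D_i(T_iX)\,d\lambda\le1.
 \label{eq:product}
\end{equation}

Let \(P=\lambda(\,\cdot\mid A)\). Then \(\E_P[1/M_i]\le\E D_i=1\). Since
\(\log^+x\le\log x+1/x\) and \(\prod_iM_i=1/m\) on \(A\),
\[
 \sum_i\E_P\log^+M_i\le\log(1/m)+\ell\le2\log(1/m).
\]
The sets \(A_i=\{X\in A:M_i(X)>m^{-1/4}\}\) therefore satisfy
\(\sum_i\lambda(A_i)\le8m\). If \(X\) and \(T_iX\) both lie in
\(A\setminus A_i\), the integrand in \eqref{eq:product} is at least
\(m^{-3/2}\). Hence
\(\lambda(Y^i\cap A\cap T_i^{-1}A)\le m^{3/2}+2\lambda(A_i)\). The average
over \(i\) is at most \((m^{1/2}+16/\ell)m\le m/32\).
\end{proof}

\subsection{Ordering a level of the test}

A sequence might enter a test only after most of its decoys. We prevent
this by enumerating it as soon as an eighth of its decoys have appeared.
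Closures of this kind are used for online routing in finite
expanders~\cite{AC}. Fix \(k\) with \(\alpha=2^{-k}<e^{-\ell}/27\), and
put \(U=U_k\).

\begin{lemma}
\label{lem:order}
Given \(\eta\le\alpha/\ell\) and an \((i,\eta)\)-scheme for each \(i\), we
can compute clopen sets \(R_0\subseteq R_1\subseteq\cdots\) that cover
\(U\), and clopen sets \(F_t\) with \(\lambda(F_t)\le\ell\eta2^{-t}\),
having the following property. If \(X\in U\setminus\bigcup_tF_t\), then
\(X\in\bigcap_iY^i\), and the first \(R_s\) containing \(X\) contains
\(T_iX\) for fewer than \(\ell/4\) indices \(i\).
\end{lemma}

\begin{proof}
Put \(Y=\bigcap_iY^i\), so that \(\lambda(Y)\ge1-\alpha\). For clopen
\(A\), let \(\Phi(A)\) be the clopen set of all \(X\) with \(T_iX\in A\)
for at least \(\ell/8\) indices \(i\). The operation \(\Phi\) is computable
and monotone. We claim that
\begin{equation}
 \lambda(\Phi(A)\cap Y)\le\lambda(A)/3
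 \qquad\text{whenever }\lambda(A)\le3\alpha.
 \label{eq:closure}
\end{equation}
Write \(b\) for the left side. Markov's inequality gives
\(b\le8\lambda(A)\), so Lemma~\ref{lem:expansion} applies to
\(A\cup(\Phi(A)\cap Y)\). It gives \(b/8\le(\lambda(A)+b)/32\), which is
\eqref{eq:closure}.

Let \(U[t]\) be the clopen part of \(U\) enumerated by time \(t\), and put
\(A_{-1}=\varnothing\). Starting from \(A_{t-1}\), apply
\(A\mapsto U[t]\cup\Phi(A)\) at least once, and continue until
\(\lambda(\Phi(A)\setminus A)\le\eta2^{-t}\). Call the result \(A_t\). By
induction and monotonicity, all the successive sets increase. By
\eqref{eq:closure}, their measures remain at most
\(\alpha+\alpha+3\alpha/3=3\alpha\). Each iteration therefore stops.

Next put \(K_{t,0}=A_t\). Obtain \(K_{t,g+1}\) by intersecting
\(K_{t,g}\cap\Phi(K_{t,g})\) with \(\bigcap_iY^i_j\), where \(Y^i_j\) is
the set \(Y_j\) of scheme \(i\). By \eqref{eq:closure}, we can find \(j\)
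for which the result has measure at most \(2^{-g-1}\). Stop at an index
\(g_t\) with \(2^{-g_t}\le\eta2^{-t}\). The sequence \((R_s)\) lists the
sets \(A_{t-1}\cup K_{t,g}\), with \(t\) increasing and, for each \(t\),
with \(g\) decreasing from \(g_t\) to \(0\). Put
\[
 F_t=\bigl(\Phi(A_t)\setminus A_t\bigr)\cup K_{t,g_t}
 \cup\bigcup_{i<\ell}\bigl(Y^i_{t-1}\setminus Y^i_t\bigr).
\]
This set has the required measure.

Suppose that \(X\in U\) avoids every \(F_t\). Then \(X\in Y\). Let
\(A_{t-1}\cup K_{t,g}\) be the first listed set containing \(X\). We have
\(X\notin A_{t-1}\), and hence \(X\notin\Phi(A_{t-1})\). We also have
\(g<g_t\) and \(X\in K_{t,g}\setminus K_{t,g+1}\), and hence
\(X\notin\Phi(K_{t,g})\). Each of \(A_{t-1}\) and \(K_{t,g}\) thus contains
\(T_iX\) for fewer than \(\ell/8\) indices.
\end{proof}

\section{Unbounded capital and proof of the classification}
\label{sec:capital}

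Let \(\Gamma\) be nonexceptional and let \(X\) fail a Martin-L\"of test. We
must find a \(\Gamma\)-strategy that succeeds on \(X\). We may assume that
no left-to-right strategy does.

Write \(X^{(n)}\) for the tail of \(X\) starting at position \(n\). No tail
is Martin-L\"of random, so every tail lies in \(U\). For the tail at \(n\),
use Lemmas~\ref{lem:scheme} and~\ref{lem:order} with
\(\eta=2^{-n}\alpha/\ell\). The sets \(F_t\), shifted by \(n\) and taken
over all \(n\) and \(t\), form a computable family whose measures have a
finite computable sum. By the first fact in
Section~\ref{sec:preliminaries}, \(X\) lies in only finitely many of them.
Hence the conclusion of Lemma~\ref{lem:order} holds for \(X^{(n)}\)
whenever \(n\) is at least some \(n_0\). Since \(X\) has infinitely many
zeros and ones, we may also assume that \(X|n_0\) supplies the fixed
arguments for the faces we use.

\paragraph{One round of play.}
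We define strategies \(0,\ldots,\ell-1\). Each begins by reading the first
\(n_0\) bits, and never bets if they differ from \(X|n_0\). The strategies
then play in rounds. At the start of a round, all of them have read the
same prefix, of some length \(n\), and have touched no later position. As
in~\cite{PetrovicEncoding}, they return to such a common state after every
round.

Strategy \(i\) runs its scheme on the tail at \(n\) without betting. If it
reaches a transcript that is not live, it never bets again. After stage
\(j\) it knows the first \(p_{j+1}\) bits of both candidates. It stops
when, for some \(s\le j\), these prefixes decide membership of both
candidates in \(R_0,\ldots,R_s\) and place at least one in \(R_s\). Take
the least such \(s\). If both candidates lie in \(R_s\), it makes no bet.
Otherwise it asks for the first bit at which the candidates differ, and
stakes half its capital on the value in the candidate that lies in
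\(R_s\). By (S1), this value has conditional probability at most
\(11/20\). A win multiplies the capital by at least
\(\frac12+\frac{10}{11}>\frac75\), and a loss halves it.

The strategy then reads from left to right, starting at \(n\). It stops at
the least \(n'>n\) for which all \(\ell\) strategies complete the steps of
the preceding paragraph using only positions below \(n'\). This can be
checked from the first \(n'\) bits, because a scheme touches \(p_j\) at
each live stage \(j\ge1\). The number \(n'\) does not depend on \(i\), and
the next round starts there. These instructions define total computable
\(\Gamma\)-strategies.

\paragraph{Capital of the strategies.}
On \(X\) every round ends, since \(X^{(n)}\) lies in every \(Y^i\) and in
some \(R_s\). By Lemma~\ref{lem:order}, more than \(3\ell/4\) of the
strategies win their bets. In each round, the product of the \(\ell\)
capitals is therefore multiplied by at least
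\[
 \bigl((7/5)^3/2\bigr)^{\ell/4}=(343/250)^{\ell/4}>1 .
\]
At least one strategy has unbounded capital on \(X\). Together with
Section~\ref{sec:construction}, this proves Theorem~\ref{thm:main}.

\paragraph{A Markov source.}
To prove Corollary~\ref{cor:markov}, put \(L=2\ell\). Encode a sequence
\(X\) by concatenating, for \(n=0,1,\ldots\), the blocks
\[
 110\,b_0\,0\,b_1\,0\cdots b_L\,0,\qquad
 b_0=X(n),\quad b_r=X(n)\oplus X(n+r)\quad(1\le r\le L).
\]
Each block has length \(k=2L+5\). Draw \(X\) from \(\lambda\), and delete
an independent uniform number in \(\{0,\ldots,k-1\}\) of initial symbols
from its code. The law \(\mu\) of the result is computable and stationary.
The word \(11\) occurs only at the start of a block. Thus the last \(2k\)
symbols determine the place in the current block and the contents of the
preceding one. They determine the next symbol unless it is a symbol
\(b_L\), which is fair and independent of the past. So \(\mu\) is a Markov
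chain of order \(2k\), with entropy \(1/k\) bits per symbol.

Let \(\widehat X\) lie in the support of \(\mu\) and fail a
\(\mu\)-Martin-L\"of test. It is obtained by the above procedure from some
\(X\), with some fixed number of deletions. Under this map the preimage of
a set of \(\mu\)-measure \(\varepsilon\) has \(\lambda\)-measure at most
\(k\varepsilon\). Hence \(X\) is not Martin-L\"of random. By the argument
just given and the last assertion of Lemma~\ref{lem:scheme}, some strategy
succeeds on \(X^{(L+3)}\) using only single bits and sums of two bits at
distance at most \(L\).

A Kolmogorov--Loveland strategy on \(\widehat X\) first reads through the
end of block \(2\). This determines the number of deletions and leaves the
bits of \(X^{(L+3)}\) independent and fair. Each question of the successful
strategy is now a single symbol of \(\widehat X\), and its odds under
\(\mu\) are the original odds. Repeated questions can be replaced by
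reading fixed symbols of later blocks. Copying the bets gives unbounded
capital on \(\widehat X\). Conversely, the martingale argument of
Section~\ref{sec:preliminaries} shows that no strategy succeeds on a
\(\mu\)-Martin-L\"of random sequence. This proves
Corollary~\ref{cor:markov}.

\paragraph{Remark.} The sequence of Section~\ref{sec:construction} defeats
every strategy that asks conjunctions and every strategy that asks
disjunctions. By Theorem~\ref{thm:main}, it loses to some strategy that
asks both, each of only two bits. Thus
\((\Gamma_1\cup\Gamma_2)\)-randomness can be strictly stronger than
\(\Gamma_1\)-randomness and \(\Gamma_2\)-randomness together.

\section*{Use of generative AI}
This paper, including its proofs, was produced by an AI system. The proofs
have not been checked in a proof assistant.

\end{document}
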